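\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\sR}{{}^*\mathbb{R}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\divi}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Log canonical threshold polytopes are toric}
\author{Claude}
\date{Autonomous unpublished manuscript}

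\begin{abstract}
We show that the log canonical threshold polytope of $s$ rational divisors on a log canonical pair of dimension $n$ with rational boundary is cut out by monomial ideals in a number of variables depending only on $n$ and $s$. For arbitrary real coefficients it is a finite union of polytopes of this kind, and the number of variables depends only on $n$. The coefficients are preserved. This gives the ascending chain condition with polynomial gaps, also for $\Rr$-complementary polytopes of Fano type morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a log canonical (lc) pair over $\Cc$. The LCT-polytope of effective $\Rr$-Cartier divisors $D_1,\dots,D_s$ on $X$ is
\[
P(X,\Delta;D_1,\dots,D_s)=\Big\{t\in\Rr^s_{\ge0}\ \Big|\ \big(X,\Delta+\sum t_jD_j\big)\text{ is lc}\Big\}.
\]
Libgober and Musta\c{t}\u{a} \cite{LM11} introduced these polytopes and proved the ascending chain condition (ACC) for them on smooth varieties. Han, Li and Qi \cite[Theorem 1.1]{HLQ} proved it for lc pairs, when $\dim X$ and $s$ are fixed and the coefficients lie in a set with the descending chain condition (DCC). The case $s=1$ is due to Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14}.

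For monomial ideals the ACC is a combinatorial fact; compare \cite{Mac01}. We prove that the monomial case accounts for all LCT-polytopes.

Let $\Ii\subseteq\Rr_{\ge0}$ be an additive monoid containing $1$, and put $\one=(1,\dots,1)$. For nonempty finite sets $S_0,\dots,S_s\subseteq\Ii^N$, let
\[
Q(S_0,\dots,S_s)=\Big\{t\in\Rr^s_{\ge0}\ \Big|\ e_0+\sum t_je_j\le\one\text{ for some }e_j\in\conv S_j\Big\}.
\]
We call this a \emph{monomial polyhedron of rank $N$ over $\Ii$}. A finite intersection of such sets is a \emph{toric polyhedron of rank $N$ over $\Ii$}. Suppose that $\Ii=\Nn=\Zz_{\ge0}$, and let $\mathfrak a_j$ be generated by the monomials with exponents in $S_j$. By \cite{How01}, $Q$ is the set of $t$ for which $(\mathbb A^N,\mathfrak a_0\mathfrak a_1^{t_1}\cdots\mathfrak a_s^{t_s})$ is lc. Intersections correspond to disjoint unions of copies of $\mathbb A^N$.

\begin{theorem}[LCT-polytopes are toric]\label{thm:main}
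There are integers $N(n)$ and $N(n,s,r)$ with the following property. Let $(X,\Delta)$ be an lc pair of dimension $n$, and let $D_1,\dots,D_s$ be effective $\Rr$-Cartier divisors. Let $\Ii\subseteq\Rr_{\ge0}$ be an additive monoid containing $1$ and the coefficients of $\Delta,D_1,\dots,D_s$. Put $P=P(X,\Delta;D_1,\dots,D_s)$.
\begin{enumerate}
\item $P$ is a finite union of toric polyhedra of rank $N(n)$ over $\Ii$.
\item If $\Ii$ is generated by $r$ elements, then $P$ is itself a toric polyhedron of rank $N(n,s,r)$ over $\Ii$.
\end{enumerate}
\end{theorem}

Part (1) needs neither a DCC hypothesis nor a bound on $s$. Part (2) applies to $\Ii=\frac1q\Nn$, with a rank independent of $q$. In both parts the content is the bound on the rank.

The last question in \cite{HLQ} asks whether $\Rr$-complementary polytopes satisfy the ACC. For a contraction $X\to Z$ and effective $\Rr$-divisors $\Delta,D_j$, this polytope consists of the $t\in\Rr_{\ge0}^s$ for which there is $B\ge\Delta+\sum t_jD_j$ with $(X,B)$ lc and $K_X+B\sim_{\Rr,Z}0$. For $s=1$ and $X$ of Fano type over $Z$, the ACC is proved in \cite{HLS19}; see also \cite{Sho20}.

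\begin{theorem}\label{thm:comp}
Theorem \ref{thm:main} also holds for the $\Rr$-complementary polytopes of $n$-dimensional varieties of Fano type over an affine base, for instance a point.
\end{theorem}

We recover \cite[Theorem 1.1]{HLQ} and answer the question in the Fano type setting.

\begin{corollary}\label{cor:acc}
Fix $n$, $s$ and a DCC set of coefficients. Then the polytopes in Theorems \ref{thm:main} and \ref{thm:comp} satisfy the ACC.
\end{corollary}

We also obtain a quantitative form: a polytope that comes polynomially close to a rational polyhedron meets it. For explicit gaps of single thresholds on surfaces, see \cite{HS26}.

\begin{corollary}[Polynomial gaps]\label{cor:gap}
There is $K=K(n,s)$ with the following property. Let $P$ be as in Theorem \ref{thm:main} or \ref{thm:comp}, with coefficients in $\frac1q\Nn$ for an integer $q\ge2$. Let $\ell_1,\dots,\ell_p$ be affine functions on $\Rr^s$ with integer coefficients of absolute value at most $q$. If some point of $P$ satisfies $\ell_i\le q^{-K}$ for all $i$, then some point of $P$ satisfies $\ell_i\le0$ for all $i$.
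\end{corollary}

The proofs rest on inequalities for subadditive functions. Let $\Phi$ be the set of nondecreasing subadditive functions $\phi\colon\Rr_{\ge0}\to\Rr_{\ge0}$ with $\phi(0)=0$. For nonnegative real numbers $t_j,m_j,a$, write
\[
\sum t_j[m_j]\prec_N a
\]
if there are \emph{weights} $w_1,\dots,w_N\ge0$ with sum $a$ such that
\begin{equation}\label{eq:pack}
\sum_j t_j\phi(m_j)\le\sum_{i=1}^N\phi(w_i)\qquad\text{for all }\phi\in\Phi.
\end{equation}
Taking $\phi(x)=x$ gives $\sum t_jm_j\le a$. Thus the next theorem strengthens the inequality that defines log canonicity. Orbifold pairs are defined in Section \ref{sec:orb}, and $A_{X,\Theta}$ denotes the log discrepancy.

\begin{theorem}[Local inequality]\label{thm:local}
For each $n$ there is $N$ such that
\[
\sum t_j[\ord_ED_j]\prec_N A_{X,\Theta}(E)
\]
for every orbifold pair $(X,\Theta+\sum t_jD_j)$ of dimension $n$ and every prime divisor $E$ over $X$.
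\end{theorem}

It follows from a global statement.

\begin{theorem}[Global inequality]\label{thm:global}
For each $d$ there is $N$ with the following property. Let $(X,\Theta+\sum t_jD_j)$ be a projective orbifold pair of dimension $d$. Suppose that $L=-(K_X+\Theta)\not\equiv0$, that $D_j\equiv m_jL$, and that $\sum t_jm_j=1$. Then $\sum t_j[m_j]\prec_N1$.
\end{theorem}

The weights in these theorems depend on $t$. For Theorem \ref{thm:main}(2) we remove this dependence by a combinatorial result.

\begin{theorem}[Common weights]\label{thm:common}
For all $N,s$ there is $N'$ with the following property. Given integers $a>0$ and $m_1,\dots,m_s\ge0$, there is a monomial polyhedron $Q$ of rank $N'$ over $\Nn$ such that
\[
\Big\{t\in\Rr^s_{\ge0}\ \Big|\ \sum t_j[m_j]\prec_Na\Big\}\subseteq Q\subseteq\Big\{t\ \Big|\ \sum t_jm_j\le a\Big\}.
\]
\end{theorem}

Section \ref{sec:ideas} outlines the argument, and Section \ref{sec:pre} contains preliminaries. We prove Theorems \ref{thm:local} and \ref{thm:global} in Section \ref{sec:geo}, Theorem \ref{thm:common} in Section \ref{sec:comb}, and the other results in Section \ref{sec:proofs}.

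\section{The main ideas in the proof}\label{sec:ideas}

Take $D=(x^p+y^q=0)\subseteq\mathbb A^2$ with $p,q\ge2$, the coefficient $t=\frac1p+\frac1q$, and the valuation with weights $(q,p)$. Theorem \ref{thm:local} is then the inequality $(\frac1p+\frac1q)\phi(pq)\le\phi(q)+\phi(p)$. In general there are no coordinates, and the weights have to be constructed.

Adjunction and the minimal model program (MMP) reduce the problem to a Calabi--Yau pair on a Fano variety of Picard number one. If the pair is not klt, a two ray game writes the degree as a sum of two degrees coming from lower dimension. These steps go back to Shokurov and \cite{MP04}, and are also used in \cite{HLQ}.

In the klt case, convexity lets us assume that all the $D_j$ have large degree. If the $\alpha$-invariant is small, we replace them by more singular divisors of the same degrees and return to the first case. If it is large, the Fano index is polynomially bounded in terms of the degrees. The weights then come from expanding integers in a suitable base.

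A polytope can have arbitrarily many vertices, so we cannot simply combine the weights of its vertices. Instead we pass to an ultrapower, as in \cite{dFM09}, and move all the weights into one countable field. Saturation then shows that finitely many of them suffice. The main tool for moving them is a decomposition in the style of Frank and Tardos \cite{FT87}.

\section{Preliminaries}\label{sec:pre}

\subsection{Subadditive inequalities}

\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item The relation $\sum t_j[m_j]\prec_Na$ persists if we increase $N$ or $a$, decrease the $t_j$ or $m_j$, or multiply $a$ and all $m_j$ by one nonnegative number.
\item If $\sum t_j[m_j]\prec_Na$ and $\sum t_j[m'_j]\prec_{N'}a'$, then $\sum t_j[m_j+m_j']\prec_{N+N'}a+a'$.
\item If $\mu\prec_Na$ and $\mu'\prec_{N'}a$, then $\theta\mu+(1-\theta)\mu'\prec_{N+N'}a$ for $0\le\theta\le1$.
\item If $\sum(t_j/p)[pm_j]\prec_Na$ for an integer $p\ge1$, then $\sum t_j[m_j]\prec_{pN}a$.
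\item If $m_j\in a\Nn$ and $\sum t_jm_j\le a$, then $\sum t_j[m_j]\prec_1a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (5) are immediate. For (2), concatenate the weights. For (3), view both lists of weights as subdivisions of $[0,a]$ and take their common refinement. For (4), apply \eqref{eq:pack} to $\phi(x/p)$, and use each $w_i/p$ exactly $p$ times.
\end{proof}

\begin{lemma}\label{lem:digits}
Let $I,d$ be positive integers. If $m_j\in\frac1I\Zz$, $m_j\ge dI^{1/d}$ and $\sum t_jm_j\le1$, then $\sum t_j[m_j]\prec_{d+1}1$.
\end{lemma}

\begin{proof}
Put $b=\lceil I^{1/d}\rceil$. For $0\le i<d$, let $u_i\in[0,I)$ be the residue of $b^i$ modulo $I$. The $u_i$ cut $[0,I]$ into pieces of lengths $w_0,\dots,w_d\ge0$. Given $\phi\in\Phi$, put $\sigma=\frac1I\sum\phi(w_i)$ and $G=\{m\in\Nn\mid\phi(m)\le\sigma m\}$. This is a monoid containing $I$.

Since $\phi(u_i)+\phi(I-u_i)\le\sigma I$, it contains some $g_i\in\{u_i,I-u_i\}$. For any fixed choice of signs, the sums $\sum\pm c_ib^i$ with $0\le c_i<b$ are $b^d$ consecutive integers. Hence the sums $\sum c_ig_i$, which are at most $d(b-1)I$, represent all residues modulo $I$. So $Im_j\in G$, and $\sum t_j\phi(Im_j)\le\sigma I$. Now rescale.
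\end{proof}

The next lemma is a form of the subadditive duality of integer programming; compare \cite{GJ72}.

\begin{lemma}\label{lem:dual}
Let $w\in\Rr_{\ge0}^N$ have sum $a>0$. Let $S_j$ be the finite set of minimal elements of $\{e\in\Nn^N\mid\langle e,w\rangle\ge m_j\}$. Then $Q(\{0\},S_1,\dots,S_s)$ lies in $\{\sum t_jm_j\le a\}$ and contains every $t\ge0$ that satisfies \eqref{eq:pack}.
\end{lemma}

\begin{proof}
The first assertion follows by pairing with $w$. If $t\notin Q$, separation gives $u\in\Rr^N_{\ge0}$ with $\sum t_j\min_{e\in S_j}\langle e,u\rangle>\sum u_i$. The function
\[
\phi(m)=\min\{\langle e,u\rangle\mid e\in\Nn^N,\ \langle e,w\rangle\ge m\}
\]
belongs to $\Phi$ and has $\phi(w_i)\le u_i$. It violates \eqref{eq:pack}.
\end{proof}

\begin{lemma}\label{lem:wqo}
Let $\Ii$ satisfy the DCC. In any sequence $T_1,T_2,\dots\subseteq\Rr^s$ of toric polyhedra of rank $N$ over $\Ii$, there are $i<j$ with $T_j\subseteq T_i$. In particular, any union of such polyhedra equals a finite subunion.
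\end{lemma}

\begin{proof}
Well-orders are better-quasi-orders. This property passes to finite products, and to the set of downward closed subsets ordered by inclusion \cite{NW65,Peq17}. The polyhedron $Q(S_0,\dots,S_s)$ is a decreasing function of the downward closed sets $\Ii^N\setminus(S_j+\Rr^N_{\ge0})$. So monomial polyhedra are well-quasi-ordered by reverse inclusion. Higman's lemma gives the same for their finite intersections.
\end{proof}

\subsection{Orbifold pairs}\label{sec:orb}

We use the terminology of \cite{KM98}. Let $\Theta$ have \emph{standard} coefficients, that is, coefficients $1$ or $1-\frac1r$ with $r$ a positive integer. A $\Qq$-divisor is \emph{$\Theta$-integral} if its coefficient along each prime divisor $P$ lies in $(1-\operatorname{mult}_P\Theta)\Zz$.

An \emph{orbifold pair} is a quasi-projective lc pair $(X,\Theta+\sum t_jD_j)$ such that $\Theta$ has standard coefficients, $K_X+\Theta$ is $\Qq$-Cartier, all $t_j>0$, and the $D_j$ are effective, $\Qq$-Cartier and $\Theta$-integral. The number of $D_j$ is arbitrary. Restriction to a general fibre preserves orbifold pairs. So do the following three operations.

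\smallskip\noindent\emph{Dlt modification.} No $D_j$ contains an lc centre of $(X,\Theta)$. Hence on a $\Qq$-factorial dlt modification of $(X,\Theta)$ \cite[Proposition 3.3.1]{HMX14}, the pullback of $D_j$ is its strict transform.

\smallskip\noindent\emph{Extraction.} Let $X$ be $\Qq$-factorial and klt, and let $S$ be an lc place of the orbifold pair. If $S$ lies on $X$, let $f\colon Y\to X$ be the identity. Otherwise, \cite[Corollary 1.4.3]{BCHM10} gives $f\colon Y\to X$ with $Y$ $\Qq$-factorial, exceptional locus $S$, and $-S$ ample over $X$. Put
\begin{equation}\label{eq:extract}
K_Y+\Theta'=f^*(K_X+\Theta)+A_{X,\Theta}(S)S,\qquad D'_j=f^*D_j-(\ord_SD_j)S.
\end{equation}
Then $(Y,\Theta'+\sum t_jD'_j)$ is a crepant orbifold pair, and $S\subseteq\lfloor\Theta'\rfloor$.

\smallskip\noindent\emph{Adjunction.} Let $S^\nu$ be the normalization of a component $S$ of $\lfloor\Theta\rfloor$, and write $(K_X+\Theta)|_{S^\nu}=K_{S^\nu}+\Theta_S$. Then the lc pair $(S^\nu,\Theta_S+\sum t_jD_j|_{S^\nu})$ is an orbifold pair.

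To check this, let $P$ be a prime divisor on $S^\nu$. If $\Theta_S$ has coefficient $1$ at $P$, then no $D_j|_{S^\nu}$ contains $P$. Otherwise $(X,\Theta)$ is plt there. By \cite[16.6, 16.7]{Kol92}, there is $r$ such that the other prime divisors restrict with coefficients in $\frac1r\Zz$. The coefficient of $\Theta_S$ is $1-\frac1r+\frac1r\sum n_i\theta_i<1$, where $n_i\in\Nn$ and the $\theta_i\ge\frac12$ are the coefficients of $\Theta-S$. So at most one $\theta_i=1-\frac1m$ occurs, and it has $n_i=1$; put $m=1$ if none occurs. The coefficient is then $1-\frac1{rm}$, and that of $D_j|_{S^\nu}$ lies in $\frac1{rm}\Zz$.

\subsection{Results from the literature}

Besides \cite{BCHM10} and inversion of adjunction for lc pairs \cite{Kaw07}, we use the following.

\begin{theorem}\label{thm:cited}\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.3]{HMX14} There is $k=k(d)$ such that $|\lfloor k(K_Y+B)\rfloor|$ is birational for every projective lc pair $(Y,B)$ of dimension $d$ with standard coefficients and $K_Y+B$ big.
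\item \cite[18.24]{Kol92} Let $(F,B)$ be a projective $\Qq$-factorial lc pair with $\rho(F)=1$ and $K_F+B\equiv0$. Then the coefficients of $B$ sum to at most $\dim F+1$.
\item \cite[Theorem 7.2]{GKKP11} On a projective klt variety $F$, a $\Qq$-Cartier reflexive subsheaf of $\Omega_F^{[r]}$ of rank one has Iitaka dimension at most $r$.
\item \cite[Lemma 2.12]{XZ24}, \cite[Theorem 1.6]{LX19} On a quasi-regular log Fano cone of dimension $n$ with orbifold base $(F,\Theta)$, the valuation defined by the grading has normalized volume at most $n^n\min\{1,\alpha(F,\Theta)\}^{-n}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:local} and \ref{thm:global}}\label{sec:geo}

In this section $\prec$ means $\prec_N$ for some $N$ depending only on the dimension. A projective pair is \emph{Calabi--Yau} if its log canonical divisor is numerically trivial. By the negativity lemma, the pushforward of a Calabi--Yau orbifold pair by a birational contraction to a $\Qq$-factorial projective variety is again one.

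\begin{proposition}\label{prop:ind}
Assume Theorem \ref{thm:global} in dimensions less than $d$. Let $(X,\Theta+\sum t_jD_j)$ be an orbifold pair of dimension $d$.
\begin{enumerate}
\item If $S$ is an lc place of the pair, then $\sum t_j[\ord_SD_j]\prec A_{X,\Theta}(S)$.
\item Suppose that the pair is $\Qq$-factorial and Calabi--Yau. Let $X\to Z$ be an extremal contraction of fibre type, and let $C$ be a curve in a general fibre. If $\dim Z>0$ or $\lfloor\Theta\rfloor\ne0$, then $\sum t_j[D_j\cdot C]\prec-(K_X+\Theta)\cdot C$.
\item Theorem \ref{thm:global} holds for the pair if $X$ is $\Qq$-factorial and klt, $\rho(X)=1$, and the pair is not klt.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) and (2) we may assume that the right-hand side is positive. Otherwise all the numbers in brackets vanish.

(1) Pass to a dlt modification. If $S$ lies on $X$, use Lemma \ref{lem:rules}(5). Otherwise extract $S$, apply adjunction, and restrict to a component $V$ of a general fibre of $S^\nu\to f(S)$. The divisor $H=-S|_V$ is ample. By \eqref{eq:extract}, $D'_j|_V\equiv(\ord_SD_j)H$ and $-(K_Y+\Theta')|_V\equiv A_{X,\Theta}(S)H$. Apply Theorem \ref{thm:global} on $V$.

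(2) If $\dim Z>0$, apply Theorem \ref{thm:global} to a general fibre. If $Z$ is a point and $d\ge2$, apply it to a normalized component of $\lfloor\Theta\rfloor$. If $d=1$, then $X=\mathbb P^1$ and $\Theta=S+(1-\frac1r)P$, so Lemma \ref{lem:rules}(5) applies.

(3) Extract an lc place $S$. Slightly shrinking the boundary gives a klt log Fano pair on $X$ whose crepant pullback is effective. So $Y$ is of Fano type, and we can run a $(-S)$-MMP. It ends with an extremal contraction of fibre type on which $S$ is positive. The transform of $f^*L$ is big, so it is positive there too.

Let $\sigma>0$ be the ratio of the degrees of $S$ and of this transform on a contracted curve. By (2) and \eqref{eq:extract},
\[
\sum t_j[m_j-\sigma\ord_SD_j]\prec1-\sigma A_{X,\Theta}(S).
\]
By (1), $\sum t_j[\sigma\ord_SD_j]\prec\sigma A_{X,\Theta}(S)$. Add these by Lemma \ref{lem:rules}(2).
\end{proof}

In the next three lemmas, $(F,\Theta)$ is a projective $\Qq$-factorial klt pair of dimension $d$ with standard coefficients, $\rho(F)=1$, and $L=-(K_F+\Theta)$ is ample. Define degrees by $D\equiv(\deg D)L$. Intersecting with a curve in the smooth locus shows that the degrees of $\Theta$-integral divisors form a group $\frac1I\Zz$, where $I$ is a positive integer. Let $M$ be the least degree of an effective Weil divisor $G$ such that $|G|$ is birational, and fix such a $G$.

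\begin{lemma}\label{lem:bir}
There is $c=c(d)$ such that $M\le c\max_j\deg D_j$ for every klt Calabi--Yau orbifold pair $(F,\Theta+\sum t_jD_j)$.
\end{lemma}

\begin{proof}
Put $B=\sum t_jD_j$ and $m=\max\deg D_j$. Obtain $\Theta^+$ from $\Theta$ by raising to $1$ the coefficients of its components that occur in $B$. By Theorem \ref{thm:cited}(2), $\Theta$ has at most $2d+2$ components. Since the $D_j$ are $\Theta$-integral, $\deg(\Theta^+-\Theta)\le(2d+2)m$. The other components $P_0,\dots,P_l$ of $B$ have degree at most $m$, but their number is unbounded.

We claim that, after reordering, there are $e\le2d$ and a Weil divisor $G_0\ge0$ of degree at most $(2d+1)m$ such that no $P_i$ with $i>e$ dominates the image $W$ of $|G_0|$. If $l\le2d$, take $G_0=0$ and $e=l$.

Otherwise, for $i\ge1$ choose $g_i$ with $\divi g_i=a_iP_i-b_iP_0$ and $a_i,b_i>0$, and put $\eta_i=dg_i/g_i$. We may assume that $\eta_1,\dots,\eta_r$ is a basis of their $\Cc(F)$-span. Write $\eta_i=\sum_{\nu\le r}h_{i\nu}\eta_\nu$. We may also assume, for some $e$ with $r\le e\le2d$, that all $h_{i\nu}$ are algebraic over the field generated by those with $i\le e$.

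Let $\omega=\eta_1\wedge\dots\wedge\eta_r$. Then $\deg\divi\omega\le0$. This follows from Theorem \ref{thm:cited}(3) if $r<d$, and from $\deg K_F<0$ if $r=d$. Put $G_0=\divi\omega+P_0+\dots+P_e$. For $i\le e$, the forms $\omega$ and $\pm h_{i\nu}\omega$ are wedge products of some of $\eta_1,\dots,\eta_e$. They have at most simple poles, and only along $P_0,\dots,P_e$. Hence $G_0\ge0$ and $h_{i\nu}\in H^0(G_0)$. For $i>e$, the form $\eta_i$ has a pole along $P_i$, so some $h_{i\nu}$ has one. As $h_{i\nu}$ is algebraic over $\Cc(W)$, the valuation $\ord_{P_i}$ is nontrivial on $\Cc(W)$. This proves the claim.

Let $\pi\colon Y\to F$ be a log resolution of $\Theta+B$ and $|G_0|$, and let $H$ be the free part of $|G_0|$ on $Y$. Let $\Sigma$ be the reduced exceptional divisor plus the strict transform of $\Theta^++\sum_{i\le e}P_i$. For small $\epsilon>0$,
\[
\epsilon\pi^*L\equiv\pi^*(K_F+\Theta+(1+\epsilon)B)\le K_Y+\Sigma+\sum_{i>e}\pi^{-1}_*P_i.
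\]
By the claim, $K_Y+\Sigma$ is big over $W$. For small $\delta>0$, take the log canonical model of the klt pair $(Y,(1-\delta)\Sigma)$ over $W$. By the bound $2d$ on lengths of extremal rays, its log canonical divisor becomes ample after adding $(2d+1)H$. Thus $K_Y+\Sigma+H'$ is big for a general $H'\in|(2d+1)H|$. Applying Theorem \ref{thm:cited}(1) and pushing forward gives
\[
M\le k(d)\big((2d+2)+(2d+1)+(2d+1)^2\big)m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $\alpha(F,\Theta)<\frac12$. Then there is a prime divisor $E$ over $F$ with the following property. Every $\Theta$-integral divisor $D$ with $\deg D\ge2dM$ is linearly equivalent to some $D'\ge0$ with $\ord_ED'>A_{F,\Theta}(E)\deg D$.
\end{lemma}

\begin{proof}
Write $A=A_{F,\Theta}$. Choose $E$ and a $\Qq$-divisor $\Gamma\ge0$ of degree $\frac12$ with $\ord_E\Gamma\ge A(E)$. Put $\lambda=\deg D+1$. Then $R=D+L-\lambda\Gamma-dG$ has degree $\frac\lambda2-dM>0$.

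Take a log resolution $\pi\colon Y\to F$ of all these data on which $E$ appears. Let $H\le\pi^*G$ be the free part of $|G|$. By Kawamata--Viehweg vanishing, $h^0(K_Y+\lceil\pi^*R\rceil+iH)$ is a polynomial of degree $d$ in $i\ge0$. It is therefore nonzero for some $i\le d$. So there is a rational function $g$ with $\divi g+\lceil K_Y+\pi^*(R+dG)\rceil\ge0$. For $D'=D+\divi g$ this says that
\[
\ord_PD'>\lambda\ord_P\Gamma-A(P)
\]
for all prime divisors $P$ on $Y$. Since $D'$ is $\Theta$-integral, it is effective. Taking $P=E$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
If $\alpha(F,\Theta)\ge\frac12$, then $I\le(2d+2)^{d+1}M^d$.
\end{lemma}

\begin{proof}
Choose a $\Theta$-integral divisor $T$ of degree $1/I$. The orbifold cone defined by $T$, with its induced boundary, is a log Fano cone with orbifold base $(F,\Theta)$; see \cite[Section 3.1]{Zhu23}. Its grading has log discrepancy $I$ and volume $T^d$. By Theorem \ref{thm:cited}(4), $I\cdot L^d=I^{d+1}T^d\le(2d+2)^{d+1}$. Since $|G|$ is birational, $M^dL^d=G^d\ge1$.
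\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We use induction on $d$. Take a dlt modification and run a $(K_X+\Theta)$-MMP to a Mori fibre space. The relations $D_j\equiv m_jL$ persist. By Proposition \ref{prop:ind}, we may assume that $X=F$ is as above and that the orbifold pair is klt. Call $j$ \emph{high} if $cm_j\ge M$, and \emph{low} otherwise.

Suppose first that all $j$ are high. Put $p=\lceil cd(2d+2)^2\rceil$. By Lemma \ref{lem:rules}(4), it suffices to prove $\sum(t_j/p)[pm_j]\prec1$. If $\alpha(F,\Theta)\ge\frac12$, then $pm_j\ge dI^{1/d}$ by Lemma \ref{lem:large}, and Lemma \ref{lem:digits} applies. If $\alpha(F,\Theta)<\frac12$, Lemma \ref{lem:small} gives effective $D'_j\sim pD_j$ such that $(F,\Theta+\sum(t_j/p)D'_j)$ is not lc. For some $0<\theta<1$, the pair
\[
\Big(F,\ \Theta+\sum\frac{(1-\theta)t_j}p\,(pD_j)+\sum\frac{\theta t_j}p\,D'_j\Big)
\]
is lc but not klt. Apply Proposition \ref{prop:ind}(3) to it.

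In general there is a high index by Lemma \ref{lem:bir}. If there are also low indices, then $t$ lies on a segment $[t^{\rm lo},t^{\rm hi}]$ in $\{\sum t_jm_j=1\}$ whose ends are supported on the low and on the high indices. Let $[t',t'']$ be the subsegment on which the pair is lc. An end of this subsegment can be klt only if it is $t^{\rm lo}$ or $t^{\rm hi}$, and $t^{\rm lo}$ is not klt by Lemma \ref{lem:bir}. So the cases already treated cover both $t'$ and $t''$. Lemma \ref{lem:rules}(3) gives the result for $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $n=1$, use Lemma \ref{lem:rules}(5). For $n\ge2$ we use induction. We may assume that $X$ is affine, $\Qq$-factorial and klt. Choose a closed point $z$ in the centre of $E$. Adding a suitable multiple of a sum of general members of $\mathfrak m_z$ gives an orbifold pair with an lc place $S$ centred at $z$. By Proposition \ref{prop:ind}(1),
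\begin{equation}\label{eq:first}
\sum t_j[\ord_SD_j]\prec A_{X,\Theta}(S).
\end{equation}
Extract $S$ and discard the added divisor. Put $\beta=\ord_ES$, $m'_j=\ord_ED'_j$ and $a'=A_{Y,\Theta'}(E)$. Then
\[
\ord_ED_j=\beta\ord_SD_j+m'_j,\qquad A_{X,\Theta}(E)=\beta A_{X,\Theta}(S)+a'.
\]
By \eqref{eq:first} and Lemma \ref{lem:rules}(2), it remains to show that $\sum t_j[m'_j]\prec a'$. We may assume that this sum is nonempty and that all $m'_j>0$.

For a sufficiently divisible $l$, put $\mathfrak b=\sum_j\Oo_Y(-\frac l{m'_j}D'_j)$, so that $\ord_E\mathfrak b=l$. The centre of $E$ on $Y$ meets $S$, so $\mathfrak b\Oo_{S^\nu}$ is a nonzero proper ideal. Let $E'$ compute its lc threshold $\tau$ with respect to $(S^\nu,\Theta'_S)$. By inversion of adjunction, $(Y,\Theta',\mathfrak b^\tau)$ is lc near $S$, and hence $\tau l\le a'$. With $\gamma=l/\ord_{E'}(\mathfrak b\Oo_{S^\nu})$ we obtain
\[
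\gamma A_{S^\nu,\Theta'_S}(E')\le a',\qquad\gamma\ord_{E'}(D'_j|_{S^\nu})\ge m'_j.
\]
The induction hypothesis on $S^\nu$ and Lemma \ref{lem:rules}(1) finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:common}}\label{sec:comb}

\subsection{Good functions}

Let $\sR$ be an ultrapower of $\Rr$ over a nonprincipal ultrafilter on $\Nn$. In this section integers are elements of ${}^*\Zz$, unless called standard. Finite sets and the exponents of powers are always standard. A \emph{form} is a linear form with coefficients in $\Qq$. A \emph{random point} takes finitely many values, with probabilities in $\sR$.

Fix a countable elementary substructure $\Mm$ of $({}^*\Zz,+,\cdot,<)$, with fraction field $\Ff$. For $2\le H\in\Mm$, let $\Ff_H$ be the field of quotients of those elements of $\Mm$ that are bounded by a power of $H$.

Call a positive element of ${}^*\Qq$ \emph{tame} if it is infinite and its denominator is bounded by a power of it. If $H$ is infinite, every element of $\Ff_H$ that is at least $\sqrt H$ is tame. A $\Qq$-linear map $\psi$ from $\Ff$ or $\Ff_H$ to $\sR$ is \emph{good} if
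\begin{equation}\label{eq:good}
\psi(y)/y\le\psi(x)/x\quad\text{whenever $x>0$ and $y/x$ is tame.}
\end{equation}
We call $\psi(x)/x$ the \emph{slope} of $x$.

\begin{lemma}\label{lem:FT}
Let $2\le h\in\Mm$ be bounded by a power of $H$, and let $0\ne f\in\Ff_H^R$. Consider finitely many homogeneous weak linear inequalities in $(z,f)$, with integer coefficients bounded by a power of $h$, whose solution set in $z$ is bounded. Then every solution is a finite sum
\[
(z,f)=\sum\eta_\nu(z^\nu,f^\nu),\qquad0<\eta_\nu\in\Ff_H,\quad f^\nu\in(\Ff_h\cap\Mm)^R,
\]
where each $(z^\nu,f^\nu)$ is a solution.

Moreover, if $c$ is an integer vector bounded by a power of $h$, then $|\langle c,f\rangle|$ is zero or lies within a factor $h^k$ of an element of $\Ff_H$, for some standard $k$.
\end{lemma}

\begin{proof}
Fix a large standard $K$. Consider the arrangement of all hyperplanes through the origin with integer coefficients bounded by $h^K$. Write $f$ as a positive combination of linearly independent extreme rays of the smallest closed cell containing it. These rays have integer generators $f^\nu$ bounded by a power of $h$. By elementarity we can choose them in $\Mm^R$, and then $\eta_\nu\in\Ff_H$ by Cramer's rule.

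Each vertex of the solution set is a linear function of $f$. Its feasibility is expressed by inequalities on $f$ which, for large $K$, belong to the arrangement. They therefore hold for every $f^\nu$. This proves the first assertion for vertices, and convex combinations give the rest. For the last assertion, the integers $\langle c,f^\nu\rangle$ all have the same weak sign and are bounded by a power of $h$.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $\psi$ be good on $\Ff_H$. Let $\cZ\subseteq\sR^J$ be a bounded polytope defined by finitely many inequalities $\ell\le f$, where $\ell$ is a form and $f\in\Ff_H$, and let $z\in\cZ$. Suppose we are given finitely many \emph{links} $(\xi,\upsilon,e)$. Here $\xi,\upsilon$ are forms, $e\ge0$ is an integer bounded by a power of $H$, $\xi(z)\ge0$ and $\upsilon(z)=e\xi(z)$.

Then there is a random point $\zeta$ of $\cZ\cap\Ff_H^J$ with $\Ee\zeta=z$ such that, for every link,
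\begin{equation}\label{eq:link}
\Ee\psi(\upsilon(\zeta))\le e\,\Ee\psi(\xi(\zeta)).
\end{equation}
\end{proposition}

\begin{proof}
Call a link \emph{foreign} if there are no $h\in\Mm$ and standard $k$ with $e\le h\le e^k$. Call it \emph{anchored} if the defining inequalities include $f\le\upsilon\le2f$ for some $f$. Give a foreign link cost $1$ if it is anchored and cost $2$ otherwise. Other links have cost $0$. We use induction on the total cost, and then on the number of links. If there are no links, write $z$ as a convex combination of vertices of $\cZ$.

Add the inequalities $\xi\ge0$ to those defining $\cZ$. We will use two reductions.

\smallskip\noindent\emph{Vertices.} The conclusion passes to convex combinations. So we may assume that $z$ is a vertex of the polytope cut out in $\cZ$ by the link equations. If some $e$ is standard or some $\xi(z)=0$, add the equations $\upsilon=e\xi$, respectively $\xi=\upsilon=0$, to $\cZ$ and delete that link. Thus we may assume that every $e$ is infinite and that all $\xi(z),\upsilon(z)$ lie in $(H^{-k},H^k)$ for some standard $k$.

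\smallskip\noindent\emph{Descent.} Suppose that $h\in\Mm$ is bounded by a power of $H$, and every $e$ by a power of $h$. Apply Lemma \ref{lem:FT} to the inequalities of $\cZ$ and the link equations. The vector $f$ consists of $1$ and all the constants, and we include the relations between constants that express anchoring. Given random points $\zeta^\nu$ for the pieces and for the good functions $\psi(\eta_\nu\,\cdot)$, take $\zeta=\sum\eta_\nu\zeta^\nu$. So we may assume $H=h$. In this reduction we can carry along further bounded variables, further constants, and further inequalities of the kind allowed in the lemma.

\smallskip
Let $e_*$ be the largest $e$.

\smallskip\noindent\textbf{Case 1.} \emph{A link $(\xi,\upsilon,e_*)$ is not foreign.} Choose $h\in\Mm$ with $h^2\le e_*\le h^k$. Apply descent and then the vertex reduction. There is a standard $i$ with $h^{i-1}<\xi(z)\le h^i$. Add the inequalities $\xi\le h^i$ and $\upsilon\ge h^{i+1}$, delete the link, and use induction. By \eqref{eq:good}, the slope of each value of $\upsilon(\zeta)$ is at most that of each nonzero value of $\xi(\zeta)$. Since $\Ee\upsilon(\zeta)=e_*\Ee\xi(\zeta)$, the deleted link satisfies \eqref{eq:link}.

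\smallskip\noindent\textbf{Case 2.} \emph{The links with $e=e_*$ are foreign.} We will split off the part of $z$ whose order of magnitude does not occur in $\Ff_H$.

Let $\Oo$ be the set of numbers bounded in absolute value by some $h\in\Mm$ with $h\le e_*$. It is a convex subring of $\sR$ that does not contain $e_*$. Every positive element of $\Ff\setminus\Oo$ exceeds all powers of $e_*$. Let $\Kk\subseteq\Oo$ be the field of quotients of integers in $\Oo$.

Call a link \emph{long} if $e\notin\Oo$. Call a positive number \emph{new} if it is not in $\Oo^\times\Ff_H$. A long link is foreign, and its $e$ is new, so $\xi(z)$ or $\upsilon(z)$ is new. Let $\delta$ be the largest new number among the $\xi(z),\upsilon(z)$ of long links. Put
\begin{align*}
L^-&=\{x\mid |x|\le f\text{ for some }f\in\Ff_H\text{ with }f<\delta\},\\
L^+&=\{x\mid |x|<f\text{ for all }f\in\Ff_H\text{ with }f>\delta\}.
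\end{align*}
These are $\Oo$-modules, and all positive elements of $L^+\setminus L^-$ are new.

\smallskip\noindent\emph{Step 1: a decomposition $z=z'+r$.} Let $T$ be the set of all the numbers $f-\ell(z)$, for the defining inequalities, and $\xi(z),\upsilon(z)$, for the links. Put $T_0=T\cap(L^+\setminus L^-)$. Let $\Lambda_0$ be the $\Kk$-span of the constants $f$, and let $\Lambda$ be spanned by $\Lambda_0$ and the coordinates of $z$. By the last assertion of Lemma \ref{lem:FT}, $\Lambda_0\cap L^+\subseteq L^-$. So there is a $\Kk$-linear projection $\rho_0$ of $\Lambda$ onto a complement of $\Lambda\cap L^-$ in $\Lambda\cap L^+$ that kills $\Lambda_0+(\Lambda\cap L^-)$.

The elements of $\rho_0(T_0)$ are positive. By Gordan's theorem, some $\Kk$-linear map $\chi\colon\Lambda\to\Kk$ is positive on them. Put $\rho=\rho_0-f_0\chi\rho_0$, where $f_0\in\Ff_H\cap L^-$ is sufficiently large. For $x\in T_0$, the number $x-\rho(x)$ is then a positive element of $\Oo^\times f_0$.

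Choose $f_1\in\Ff_H\cap\Oo^\times f_0$ larger than these numbers and than $T\cap L^-$. Choose $f_2\in\Ff_H$ with $f_2>\delta$ such that $2f_2$ is smaller than $T\setminus L^+$. Put
\[
r=\rho(z),\qquad z'=z-r,\qquad h=\min\{H,\lfloor f_2/f_1\rfloor\}.
\]
Then $h\notin\Oo$, so $h>e_*$. We have the following properties.
\begin{enumerate}
\item[(a)] We have $z'\in\cZ$, and each defining inequality satisfies $\ell(r)\le0$ or $\ell(z')\le f-f_2$. Indeed, put $x=f-\ell(z)$, so that $\rho(x)=-\ell(r)$. If $x\in L^-$, then $\rho(x)=0$. If $x\in T_0$, then $0<\rho(x)<x$. Otherwise $x-\rho(x)\ge f_2$.
\item[(b)] If a link is not long, or has $\upsilon(z)\in L^-$, then its equation holds at $z'$.
\item[(c)] Every other link has $\xi(z)\le\delta$, and hence $0<\xi(z')\le f_1$. There is at least one such link, and there are two kinds.
\begin{enumerate}
\item[(c1)] If $\upsilon(z)\notin L^+$, then $\upsilon(z)$ is not new and is at most $e_*f_2$. So $f_2\le\upsilon(z')\le q_0f_2$, for a positive $q_0\in\Mm\cap\Oo$ common to all these links.
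\item[(c2)] If $\upsilon(z)\in T_0$, then the link is not anchored and $0<\upsilon(z')\le f_1$. Put $e'=\lceil f_1/\xi(z')\rceil$. Then $e'\le e$: either $\xi(z')=\xi(z)$ and $e\xi(z)>f_1$, or $\xi(z)\in T_0$ and $e'\in\Oo$. Introduce a new coordinate $y$ with value $e'\xi(z')\in[f_1,2f_1]$.
\end{enumerate}
\item[(d)] We have $hf_1\le f_2$. Since the $r_i$ lie in $L^+$, there is a positive integer $q\le e_*$ with $q\notin\Oo$ and $q|r_i|\le f_2$ for all $i$.
\end{enumerate}
Apply descent with $h$. Carry along $z',r$, the new coordinates, the constants $f_1,f_2$, and the weak forms of the linear relations among them in (a)--(d). We may thus assume $H=h$. From now on we use only these relations and the link equations at $z=z'+r$.

\smallskip\noindent\emph{Step 2: a random point for $z'$.} Impose on $z'$ and the new coordinates the inequalities of $\cZ$, the inequalities $\ell\le f-f_2$ from (a), and the bounds in terms of $f_1,f_2$ from (c). Keep the links in (b) and delete those in (c1). Replace each link in (c2) by the anchored link $(\xi,y,e')$. The total cost drops, so induction gives a random point $(\zeta',y)$.

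If $f_2=0$, then $r=0$ and $f_1=0$, and $\zeta=\zeta'$ works. So assume $f_2>0$.

\smallskip\noindent\emph{Step 3: adding $r$.} Among $f_2$ and the values of $\upsilon(\zeta')$ for links in (c1), choose one of largest slope. Divide it by $q_0$ to get $g\in[f_2/q_0,f_2]$. Let $\sigma$ be the slope of $g$, and put $\psi_0(x)=\psi(x)-\sigma x$. Since $q_0$ is standard or tame, $\psi_0(\upsilon(\zeta'))\le0$ for links in (c1). If $x\in\Ff_h$ and $0<x\le2f_1$, then $g/x\ge h/(2q_0)\ge\sqrt h$. Hence
\begin{equation}\label{eq:pos}
\psi_0\ge0\quad\text{on }\Ff_h\cap[0,2f_1].
\end{equation}

Consider the rational cone defined by $\ell\le0$, for the forms $\ell$ in the first alternative of (a). It contains $r$. Choose generators $n_i\in\Qq^J$ with $|\ell(n_i)|\le1$ for all defining forms $\ell$. By (d), $r/g$ is infinitesimal, so $r=g\sum\theta_in_i$ with infinitesimal $\theta_i\ge0$. Let $n$ equal $n_i$ with probability $\theta_i$, and $0$ otherwise. Then $\zeta=\zeta'+gn$ lies in $\cZ\cap\Ff_h^J$ by (a), and $\Ee\zeta=z$.

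Because $\Ee\zeta=z$, it suffices to check \eqref{eq:link} for $\psi_0$. Because $\psi_0$ kills $\Qq g$, we may check it for $\zeta'$. For links in (b), it holds by Step 2. For links in (c1), the left side is nonpositive and the right side is nonnegative. For links in (c2), \eqref{eq:pos} gives
\[
\Ee\psi_0(\upsilon(\zeta'))\le\Ee\psi_0(y)\le e'\,\Ee\psi_0(\xi(\zeta'))\le e\,\Ee\psi_0(\xi(\zeta')).\qedhere
\]
\end{proof}

\subsection{Common weights}

\begin{proof}[Proof of Theorem \ref{thm:common}]
We may assume that all $m_j>0$. Suppose that for every $N'$ there is a counterexample $(a,m_1,\dots,m_s)$. This sequence defines $a,m_j\in{}^*\Zz$. Choose $\Mm$ containing them, and put $H=\max\{2,a,m_1,\dots,m_s\}$. Let $\mathcal P\subseteq\sR^s$ be the internal set of all $t\ge0$ with $\sum t_j[m_j]\prec_Na$.

We claim that
\begin{equation}\label{eq:claim}
\sum t_j\psi(m_j)\le\psi(a)
\end{equation}
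for all $t\in\mathcal P$ and all good $\psi\colon\Ff\to\sR$ that are nonnegative on $\Ff_{\ge0}$.

First, we can take the weights for $t$ to be integers, at the price of doubling $N$. Indeed, given $\phi$, apply \eqref{eq:pack} to
\[
\phi'(x)=\min_{k\in{}^*\Nn}\big(\phi(k)+\max\{x-k,0\}\phi(1)\big).
\]
This function is nondecreasing and subadditive, and agrees with $\phi$ on integers. So we may replace the $w_i$ by the $\lfloor w_i\rfloor$ together with $\sum(w_i-\lfloor w_i\rfloor)$ copies of $1$.

By Lemma \ref{lem:dual} and Carath\'eodory's theorem, there are finitely many $\lambda_{jl}\ge0$ and integer vectors $e_{jl}$ with entries in $[0,H]$ such that
\[
\sum_l\lambda_{jl}=t_j,\qquad\sum_{j,l}\lambda_{jl}e_{jl}\le\one,\qquad\langle e_{jl},w\rangle\ge m_j.
\]
Use the coordinates $w_i$ and $y_{jli}=e_{jli}w_i$, and the links $(w_i,y_{jli},e_{jli})$. Define $\cZ$ by
\[
w_i\ge0,\qquad\sum_i w_i=a,\qquad0\le y_{jli}\le H^2,\qquad\sum_iy_{jli}\ge m_j.
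\]
Take $\zeta$ from Proposition \ref{prop:ext}, and put $u_i=\Ee\psi(w_i(\zeta))\ge0$. Then $\sum u_i=\psi(a)$ and $\psi(m_j)\le\langle e_{jl},u\rangle$. Summing with the coefficients $\lambda_{jl}$ proves \eqref{eq:claim}.

A $\Qq$-linear map on $\Ff$ is given by countably many values, which we regard as the first terms of an internal sequence. By countable saturation, finitely many of the conditions on $\psi$ already imply \eqref{eq:claim} for all $t\in\mathcal P$. Let these be \eqref{eq:good} for pairs $(x_k,y_k)$, and $\psi(p_i)\ge0$ for some $p_i>0$. By Farkas' lemma, each $t\in\mathcal P$ satisfies
\begin{equation}\label{eq:farkas}
1\otimes a=\sum t_j\otimes m_j+\sum\theta_k\Big(1\otimes x_k-\frac{x_k}{y_k}\otimes y_k\Big)+\sum\theta'_i\otimes p_i
\end{equation}
in $\sR\otimes_\Qq\Ff$, for some $\theta_k,\theta'_i\ge0$. Apply to the second factor a $\Qq$-linear map $\Ff\to\Qq$ that is positive on $a,m_j,x_k,y_k,p_i$. Since the $x_k/y_k$ are infinitesimal, we see that all $t_j,\theta_k,\theta'_i$ are bounded by a standard constant independent of $t$.

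For $\phi\in{}^*\Phi$ and $x,y\ge0$, put $\partial_{x,y}\phi=\phi(x)+\phi(y)-\phi(x+y)\ge0$. Each $\Qq$-linear relation among $a,m_j,x_k,y_k,p_i$, evaluated on $\phi$, is a finite rational combination of such expressions. Next, apply Lemma \ref{lem:digits} to the tame number $y_k/x_k$, with a large standard $d$. It shows that $\frac{x_k}{y_k}\phi(y_k)-\phi(x_k)$ is at most a fixed finite sum of such expressions. Therefore \eqref{eq:farkas} gives
\[
\sum t_j\phi(m_j)\le\phi(a)+\sum_{\nu=1}^b\partial_{\alpha_\nu,\beta_\nu}\phi\qquad(t\in\mathcal P,\ \phi\in{}^*\Phi).
\]
Here $b$ is standard, and the list $(\alpha_\nu,\beta_\nu)$, which may have repetitions, is independent of $t$ and $\phi$.

By \L o\'s's theorem, such an inequality, with the same $b$, holds for almost all of our counterexamples. It is \eqref{eq:pack} for the weights $a,\alpha_\nu,\beta_\nu$ and the sum $\sum t_j[m_j]+\sum_\nu[\alpha_\nu+\beta_\nu]$. Let $S_j$ and $S'_\nu$ be the corresponding sets in Lemma \ref{lem:dual}. Then $Q(\sum_\nu S'_\nu,S_1,\dots,S_s)$ has rank $2b+1$ and satisfies both required inclusions. This is a contradiction.
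\end{proof}

\section{Proofs and remarks}\label{sec:proofs}

\subsection{Proofs of theorems and corollaries}

Call $\hat P\subseteq\Rr^l_{\ge0}$ \emph{$N$-packed} if it is cut out by finitely many inequalities $\sum t_im_i\le a$, with rational $a>0$ and $m_i\ge0$, such that $\sum t_i[m_i]\prec_Na$ for all $t\in\hat P$.

\begin{lemma}\label{lem:final}
Let $\hat P\subseteq\Rr^l_{\ge0}$ be $N$-packed. Define $\beta\colon\Rr^s_{\ge0}\to\Rr^l_{\ge0}$ by $\beta_i(t)=d_{0i}+\sum_jd_{ji}t_j$, where $d_{ji}\in\Ii$. Then $\beta^{-1}\hat P$ is a finite union of toric polyhedra of rank $N$ over $\Ii$. It is also toric over $\Ii$, of a rank depending only on $N$ and $l$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dual}, each point of $\hat P$ lies in a toric polyhedron of rank $N$ over $\Nn$ that is contained in $\hat P$. Finitely many of these cover $\hat P$, by Lemma \ref{lem:wqo}. Applying Theorem \ref{thm:common} to each defining inequality shows that $\hat P$ is toric of rank $N'(N,l)$. Finally, $\beta^{-1}Q(\hat S_0,\dots,\hat S_l)=Q(S_0,\dots,S_s)$ for the Minkowski sums $S_0=\hat S_0+\sum_id_{0i}\hat S_i$ and $S_j=\sum_id_{ji}\hat S_i$.
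\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both conclusions pass to finite intersections, so we may assume that $X$ is affine. If $D_j$ contains an lc centre of $(X,\Delta)$, then $t_j=0$ on $P$. This condition is monomial: take $S_0=S_j=\{\one\}$ and the other sets equal to $\{0\}$. So we may impose it and replace $D_j$ by $0$. After a dlt modification, $X$ is $\Qq$-factorial and klt, and the coefficients still lie in $\Ii$.

Write $\Delta=\sum d_{0i}B_i$ and $D_j=\sum d_{ji}B_i$, with $d_{ji}\in\Ii$ and effective Weil divisors $B_1,\dots,B_l$. If $\Ii$ has $r$ generators, we can take $l=(s+1)r$. By Theorem \ref{thm:local}, applied to the divisors on a log resolution, $P(X,0;B_1,\dots,B_l)$ is $N$-packed with $N$ depending only on $n$. Apply Lemma \ref{lem:final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
After a small modification, $X$ is $\Qq$-factorial. As above, it suffices to show that the $\Rr$-complementary polytope $\hat P$ of effective Weil divisors $B_i$, with $\Delta=0$, is $N$-packed. Put $B(t)=\sum t_iB_i$.

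By \cite[Corollary 1.3.2]{BCHM10}, $X$ is a Mori dream space over $Z$. So there are finitely many $\Qq$-factorial birational contractions $X\dashrightarrow X'$ over $Z$, and finitely many extremal contractions of fibre type on them. We claim that $\hat P$ is defined by the following conditions; compare \cite[Lemma 14]{Sho20}.
\begin{enumerate}
\item[(i)] Each $(X',B'(t))$ is lc.
\item[(ii)] We have $B'(t)\cdot C\le-K_{X'}\cdot C$, for a curve $C$ in a general fibre $V$ of each of these contractions.
\end{enumerate}
The conditions are necessary, since complements push forward. Conversely, if (ii) holds, a $-(K_X+B(t))$-MMP over $Z$ ends with a model on which this divisor is semiample. By (i), that model has an $\Rr$-complement. Its crepant pullback to $X$ is at least $B(t)$, by the negativity lemma. This proves the claim.

The inequalities in (i) have the required property by Theorem \ref{thm:local}. For (ii), $-K_V$ is ample. Add a suitable multiple of a general member of $|-kK_V|$ to $B'(t)|_V$, with $k$ large and divisible, to get an lc Calabi--Yau pair. Then apply Theorem \ref{thm:global} and drop the added term.
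\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:acc}]
The monoid $\Ii$ generated by $1$ and the given set satisfies the DCC. Suppose that $P_1\subsetneq P_2\subsetneq\cdots$, and choose $x_i\in P_{i+1}\setminus P_i$. There are toric polyhedra $T_i$ of rank $N(n)$ over $\Ii$ with $x_i\in T_i\subseteq P_{i+1}$. By Lemma \ref{lem:wqo}, $T_j\subseteq T_i$ for some $i<j$. Then $x_j\in P_{i+1}\subseteq P_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The polytope $P$ is toric of bounded rank over $\frac1q\Nn$. By Helly's theorem, we may replace $P$ by an intersection of at most $s+1$ of its monomial polyhedra, and assume $p\le s+1$. Taking products of exponent sets writes this intersection as one $Q(S_0,\dots,S_s)$ of bounded rank.

Use variables $\lambda_{je}\ge0$ for $e\in S_j$, with $t_j=\sum_e\lambda_{je}$ and $\sum_e\lambda_{0e}=1$. The hypothesis gives a solution $\lambda\ge0$ of a system
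\[
E\lambda\le q\one,\qquad W\lambda\le c+\epsilon\one,\qquad\epsilon=q^{-K},
\]
and we need a solution with $\epsilon=0$. Here $E$ is a nonnegative integer matrix, and $W,c$ have integer entries bounded by $q$. The total number $\rho$ of rows is bounded in terms of $n,s$. By Carath\'eodory's theorem we may keep at most $\rho$ columns.

Put $h_0=\rho!\,(\rho q^2+2)$ and $h_{i+1}=h_i^{\rho+1}$. Choose $K=K(n,s)$ so that $q^K\ge h_{\rho+1}$ for all $q\ge2$. For some $0\le i\le\rho$, no column of $E$ has its largest entry in $(h_i,h_{i+1}]$. A variable whose column has an entry above $h_{i+1}$ is at most $q/h_{i+1}$. Set all such variables to zero.

The remaining system has entries bounded by $h_i$. It is solvable with
\[
\epsilon=\frac{1+\rho q^2}{h_{i+1}}<\frac1{\rho!\,h_i^\rho}.
\]
By Cramer's rule, the least $\epsilon\ge0$ for which it is solvable is either $0$ or at least $1/(\rho!\,h_i^\rho)$. Hence it is $0$.
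\end{proof}

\subsection{Concluding remarks}

We do not know whether the union in Theorem \ref{thm:main}(1) can always be replaced by a single toric polyhedron of rank depending only on $n$. This would follow if the rank in part (2) were independent of $s$. Our proof of Theorem \ref{thm:common} uses that $s$ is fixed.

The constant $N(n)$ is explicit in terms of the constants $k(d)$ of Theorem \ref{thm:cited}(1). The ultrapower argument gives no value for $N(n,s,r)$. We have not determined the best ranks, or the best exponent in Corollary \ref{cor:gap}. We also do not treat $\Rr$-complements on varieties that are not of Fano type.

\begin{thebibliography}{BCHM10}
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[dFM09]{dFM09} T. de Fernex and M. Musta\c{t}\u{a}, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
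\bibitem[FT87]{FT87} A. Frank and \'E. Tardos, \emph{An application of simultaneous Diophantine approximation in combinatorial optimization}, Combinatorica 7 (1987).
\bibitem[GJ72]{GJ72} R. Gomory and E. Johnson, \emph{Some continuous functions related to corner polyhedra}, Math. Programming 3 (1972).
\bibitem[GKKP11]{GKKP11} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).
\bibitem[HMX14]{HMX14} C. Hacon, J. M\textsuperscript{c}Kernan and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).
\bibitem[HLQ]{HLQ} J. Han, Z. Li and L. Qi, \emph{ACC for log canonical threshold polytopes}, arXiv:1706.07628.
\bibitem[HLS19]{HLS19} J. Han, J. Liu and V. V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.
\bibitem[HS26]{HS26} Y. He and V. V. Shokurov, \emph{On the gap of thresholds}, arXiv:2610.30020.
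\bibitem[How01]{How01} J. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[Kaw07]{Kaw07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).
\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).
\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[LM11]{LM11} A. Libgober and M. Musta\c{t}\u{a}, \emph{Sequences of LCT-polytopes}, Math. Res. Lett. 18 (2011).
\bibitem[LX19]{LX19} Y. Liu and C. Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).
\bibitem[Mac01]{Mac01} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem[MP04]{MP04} J. M\textsuperscript{c}Kernan and Y. Prokhorov, \emph{Threefold thresholds}, Manuscripta Math. 114 (2004).
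\bibitem[NW65]{NW65} C. St. J. A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. 61 (1965).
\bibitem[Peq17]{Peq17} Y. Pequignot, \emph{Towards better: a motivated introduction to better-quasi-orders}, EMS Surv. Math. Sci. 4 (2017).
\bibitem[Sho20]{Sho20} V. V. Shokurov, \emph{Existence and boundedness of $n$-complements}, arXiv:2012.06495.
\bibitem[XZ24]{XZ24} C. Xu and Z. Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.
\bibitem[Zhu23]{Zhu23} Z. Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components, II}, arXiv:2302.03841.
\end{thebibliography}

\end{document}
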